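\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
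\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}\textbf{K-STABILITY OF MODULI OF RANK FOUR BUNDLES\\ ON A GENERAL CURVE}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\textbf{Abstract.} For a general curve of any genus $g\geq 2$, we prove that the moduli space of semistable rank four vector bundles with fixed determinant, of any degree, is K-stable and hence K\"ahler--Einstein. We also construct a K-polystable limit of these spaces over a totally degenerate curve.\end{quote}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and $L$ a line bundle on $C$. The moduli space $\SU_C(r,L)$ of semistable rank $r$ bundles with determinant $L$ is a Gorenstein Fano variety with canonical singularities, of Picard number one and dimension $(r^2-1)(g-1)$ \cite{dn}. It is smooth when $r$ and $\deg L$ are coprime. Whether it carries a K\"ahler--Einstein metric is an old question, and Xu and Zhuang include its K-stability in their list of open problems (\cite{xz}, problem 9(1)).

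The problem has so far been studied mainly in rank two and odd degree. There Keller proved K-stability for a general curve by a degeneration argument \cite{keller}, and Cheltsov and Ross have recently proved it for every curve, using the Prym varieties fixed by two-torsion line bundles \cite{cr}. In arbitrary rank, Wang and Wen have verified a necessary condition, namely slope stability of the tangent sheaf \cite{ww}. We know of no result on K-stability in rank four in the literature. Our main result settles this case for a general curve, in every genus and degree.

\begin{theorem}\label{main} Let $g\geq 2$, and let $C$ be a general curve of genus $g$. Then $\SU_C(4,L)$ is K-stable for every line bundle $L$. In particular, if $\deg L$ is odd, it is a K\"ahler--Einstein manifold.\end{theorem}

\noindent Like Keller, we let $C$ degenerate to a union of three-pointed lines, so that the anticanonical ring degenerates to a ring built from three-point conformal blocks, as in the work of Manon \cite{manon}. In rank two these blocks have dimension at most one. The limit is then toric, and its stability can be read from a barycenter. In rank four the blocks are spaces of sections on a Fano threefold $Y$, and the torus acting on the limit has orbits of codimension $6g-6$. Write $Y^s$ for the smooth locus of $Y$.

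\begin{theorem}\label{limit} Let $g\geq 2$ and $d\in\ZZ$. There is a $\QQ$-Gorenstein family of klt Fano varieties over $\CC[[t]]$, whose generic fiber is $\SU_C(4,L)$ for a curve $C$ of genus $g$ and a line bundle $L$ of degree $d$, and whose special fiber $X$ has the following properties:
\begin{enumerate}
\item outside a closed subset of codimension at least two, $X$ is a torsor over $(Y^s)^{2g-2}$ under a torus $T$ of dimension $9g-9$;
\item $X$ is K-polystable, and $\Aut^0(X)=T$.
\end{enumerate}\end{theorem}

\noindent K-stability of $Y$ is not enough to prove this, since the anticanonical sections of $X$ are spread over the whole effective cone of $Y$. The main step (theorem \ref{estimate}) bounds the average order of vanishing for \emph{every} distribution on that cone which is invariant under a certain group of order $96$. The fusion rules show that our distribution is invariant. The genus and the degree therefore play no role in the estimate, and no Verlinde number has to be evaluated. Two of our arguments adapt ideas of Zhuang: the uniqueness of a minimal destabilizing center \cite{zequiv}, and the use of inversion of adjunction on products \cite{zprod}.

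Theorem \ref{main} falls short of the full problem of Xu and Zhuang, which concerns all curves and all ranks. The restriction to general curves comes from the degeneration. The restriction to rank four comes chiefly from proposition \ref{nocenter}, where we use that $Y$ has dimension three.

\subsection{Organization of the paper}

Sections \ref{background} and \ref{notation} collect the results we quote and fix notation. Section \ref{threefold} is about the threefold $Y$ and proves the main estimate. In section \ref{degeneration} we construct $X$ from bundles on a twisted curve. In section \ref{prooflimit} we carry the estimate over to $Y^{2g-2}$ and then to $X$, which proves theorem \ref{limit}. Theorem \ref{main} is deduced in section \ref{proofmain}.

\section{Background}\label{background}

\subsection{Preliminaries}

By a \emph{valuation} on a variety we mean either the trivial valuation or $c\cdot\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a normal birational model. Its log discrepancy is denoted $A(v)$, and is zero for the trivial valuation. For a line bundle $\cL$ on a normal projective variety, with $h=h^0(\cL)>0$, put
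$$s(\cL,v)=\max\ \frac1h\sum_{i=1}^h v(\sigma_i),$$
where $\sigma_1,\dots,\sigma_h$ runs over the bases of $H^0(\cL)$. The maximum is attained by any basis compatible with the filtration defined by $v$. Recall that any two filtrations of a finite-dimensional vector space admit a common compatible basis. On a Fano variety $Z$ we put $S(v)=\lim s(-mK_Z,v)/m$.

\begin{theorem}\label{kfacts} Let $Z$ be a klt Fano variety.
\begin{enumerate}[label=(\roman*)]
\item \emph{(\cite{bj}, \cite{lxz}; see \cite{xu})} $Z$ has a K\"ahler--Einstein metric if and only if it is K-polystable. It is K-stable if and only if it is K-polystable and $\Aut(Z)$ is finite. In that case there is a $\delta>1$ such that $s(-mK_Z,v)\leq mA(v)/\delta$ for all $v$ and all large $m$ with $mK_Z$ Cartier.
\item \emph{(\cite{zequiv}, corollary 4.14)} If a reductive group acts on $Z$, and $A(v)>S(v)$ for every nontrivial invariant valuation, then $Z$ is K-polystable.
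\item \emph{(\cite{lz}, \cite{zequiv})} If a finite group $J$ acts on $Z$, freely in codimension one, then $Z$ is K-polystable if and only if $Z/J$ is.
\item \emph{(\cite{bl}, \cite{lxz})} K-stability of geometric fibers is an open condition in $\QQ$-Gorenstein families of klt Fano varieties.
\end{enumerate}\end{theorem}

\begin{theorem}\label{centers}\emph{(\cite{fujino}, \cite{kawamata})} Let $Z$ be a klt projective variety and $\Delta$ an effective $\QQ$-divisor such that $(Z,\Delta)$ is lc and $-(K_Z+\Delta)$ is ample. Then any two lc centers of $(Z,\Delta)$ meet, and their intersection is a union of lc centers. A minimal lc center is normal and of Fano type. In particular, if it is a curve, it is isomorphic to $\bP^1$.\end{theorem}

\subsection{Conformal blocks}\label{blocks}

A \emph{label} is a vector $\lambda=(\lambda_i)_{i\in\ZZ/4}$ of integers, and its \emph{level} is $\sum\lambda_i$. Let $e_i$ be the standard basis. A label with nonnegative entries encodes a level together with the dominant weight $\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3$ of $\SL(4)$. Duality and rotation of labels are defined by $\lambda^*_i=\lambda_{-i}$ and $(\tau\lambda)_i=\lambda_{i-1}$.

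For labels of a common level $k$, let $V_h(\lambda^1,\dots,\lambda^p)$ be the dimension of the space of conformal blocks in genus $h$, taken to be zero if some entry is negative. These numbers are symmetric in the labels and satisfy the factorization rules \cite{tuy}, in which the two branches of a node carry dual labels. Fusion with $ke_1$ is the rotation $\tau$ \cite{fuchs}, so
\begin{equation}\label{current}V_h(\tau^{n_1}\lambda^1,\dots,\tau^{n_p}\lambda^p)=V_h(\lambda^1,\dots,\lambda^p,ke_{n_1+\cdots+n_p}).\end{equation}
By \cite{beauville-laszlo}, section 9, if $M=\SU_C(4,L)$ and $\deg L=d$, then
\begin{equation}\label{verlinde}h^0(M,-mK_M)=V_g(8m\,e_d).\end{equation}

\subsection{Parabolic bundles on the three-pointed line}\label{parabolic}

Let $\cY$ be the stack of rank four bundles $E$ on $\bP^1$ with trivialized determinant and full flags at $0,1,\infty$. It is smooth and irreducible of dimension three. For $0\leq a,b,c\leq 3$, let $E(a,b,c)\subseteq E$ be the subsheaf of sections whose values at the three points lie in the flag subspaces of codimension $a,b,c$. Let $\cD_{abc}$ be the line bundle on $\cY$ with fiber $\det R\Gamma(E(a,b,c))^{-1}$.

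By \cite{pauly} and \cite{laszlo-sorger}, $\Pic(\cY)$ is the group of triples $\lambda=(\lambda^1,\lambda^2,\lambda^3)$ of labels of equal level, with $\cD_{abc}=(e_a,e_b,e_c)$, and
$$h^0(\cY,\lambda)=V_0(\lambda^1,\lambda^2,\lambda^3).$$
In particular $h^0(\cD_{abc})=1$ when $a+b+c\equiv 0\bmod 4$. The anticanonical class is the triple $\kappa$ whose twelve entries are all $2$; it has level $8$. The scalars $\mu_4$ act trivially on exactly the line bundles in
$$\Lambda=\Big\{\lambda\in\Pic(\cY):\sum_{i,j}i\lambda^j_i\equiv 0\bmod 4\Big\}.$$

Let $Y$ be the moduli space of semistable parabolic bundles for the weights $(3,1,-1,-3)/8$ at each point, and $Y^s$ its stable locus. These are the weights attached to $\kappa$, so a multiple of $\kappa$ descends to an ample line bundle on $Y$. Let $\pi=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3=1\rangle$ be the fundamental group of $\bP^1-\{0,1,\infty\}$. By the Mehta--Seshadri theorem (\cite{ms}, \cite{boden}), the points of $Y$ are the isomorphism classes of unitary representations $\rho$ of $\pi$ on $\CC^4$ in which the eigenvalues of each $\rho(\gamma_j)$ are the four primitive eighth roots of unity. The stable points are the irreducible representations.

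\section{Notation}\label{notation}

Put
$$N=\Hom(\pi,\mu_4)=\{(n_1,n_2,n_3)\in(\ZZ/4)^3:n_1+n_2+n_3=0\},\qquad G=N\rtimes S_3.$$
The group $G$ acts algebraically on $Y$. Here $S_3$ acts through the automorphisms of $\bP^1$ permuting $0,1,\infty$, and $N$ acts by tensoring $\rho$ with a character. On bundles, the latter action is the Hecke transformation $E\mapsto E(n_1,n_2,n_3)\otimes\cO((n_1+n_2+n_3)/4)$. From its effect on the $\cD_{abc}$ we see that $G$ acts on $\Lambda$ by permuting the three labels and rotating them by amounts with sum zero.

Fix $g\geq 2$ and put $n=2g-2$. Let $\Gamma$ be the trivalent graph obtained from a cycle on the vertices $1,\dots,n$ by doubling every second edge. It has genus $g$ and no loops, each of its edges lies on a cycle, and it stays connected when any vertex is removed.

\section{Orders of vanishing on the threefold}\label{threefold}

\subsection{Overview}

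We begin with the geometry of $Y$.

\begin{lemma}\label{geometry} The non-stable locus has codimension at least two in $\cY$. The set $Y-Y^s$ consists of finitely many ordinary double points.\end{lemma}
\begin{proof} Consider the pairs $F\subset E$ of a fixed numerical type, with $F$ a subbundle of rank $k$ and $Q=E/F$. They form a stack of dimension $3+\chi(F,Q)$, where $\chi(F,Q)$ is the Euler characteristic of the sheaf of parabolic homomorphisms. At a marked point, let $\alpha$ run over the weights of $F$ and $\beta$ over those of $Q$. As the weights are equally spaced, we have $\sum\mathrm{sign}(\beta-\alpha)=2\sum(\beta-\alpha)$. So the number of pairs with $\alpha>\beta$ is $k(4-k)/2-\sum(\beta-\alpha)$, and Riemann--Roch gives
$$\chi(F,Q)=-4\pardeg F-\frac{k(4-k)}{2}.$$
If $\pardeg F\geq 0$, this integer is at most $-2$, which proves the first claim.

If $\pardeg F=0$, integrality forces $k=2$. Thus a point of $Y-Y^s$ is a sum $F\oplus Q$ of stable rank two bundles with different weights. We have $\chi(F,F)=\chi(Q,Q)=1$, so $F$ and $Q$ are rigid, while $\Ext^1(F,Q)$ and $\Ext^1(Q,F)$ have dimension two. By Luna's slice theorem, $Y$ is \'etale locally the quotient of $\CC^4$ by $\mathbb{G}_m$ acting with weights $(1,1,-1,-1)$.\end{proof}

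Thus $Y$ is a Gorenstein terminal Fano threefold with class group $\Lambda$, and $-K_Y=\kappa$. The moduli space for a small generic perturbation of the weights is a projective small resolution $\tY\to Y$. We have $\Pic(\tY)=\Lambda$, and we write
$$R_\lambda=H^0(\tY,\lambda)=H^0(\cY,\lambda).$$
The Cox ring $R=\bigoplus_{\lambda\in\Lambda}R_\lambda$ is finitely generated by \cite{bchm}, corollary 1.3.2. Log discrepancies on $Y$ and $\tY$ agree, and $s(\lambda,u)$ is always computed on $\tY$.

By a \emph{distribution of degree $m$} we mean a probability measure $\mu$, with rational values, on the finite set of classes $\lambda\in\Lambda$ of level $8m$ with $R_\lambda\neq 0$. If $\mu$ is $G$-invariant, then its mean is $N$-invariant, hence equal to $m\kappa$. The goal of this section is the following.

\begin{theorem}\label{estimate} There are a $G$-invariant open cone $\Omega\subset\Lambda_\RR$ containing $\kappa$ and a constant $\epsilon_0>0$ such that, for all large $m$:
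\begin{enumerate}[label=(\roman*)]
\item $\dim R_\lambda\geq\epsilon_0m^3$ for every $\lambda\in\Omega\cap\Lambda$ of level $8m$;
\item for every $G$-invariant distribution $\mu$ of degree $m$ and every valuation $u$ on $Y$,
$$\sum_\lambda\mu(\lambda)s(\lambda,u)\leq(1-\epsilon_0\mu(\Omega))\,mA(u).$$
\end{enumerate}\end{theorem}

\noindent Note that $u$ is not assumed invariant. We first show that $Y$ has no invariant subvariety that could be a destabilizing center. This gives (ii) with $\epsilon_0=0$. The strict gain then comes from the classes near $\kappa$.

\subsection{Invariant subvarieties}

\begin{lemma}\label{nofixed} The group $G$ has no fixed point on $Y$.\end{lemma}
\begin{proof} If $\rho$ is irreducible, each character $\eta$ with $\rho\otimes\eta\cong\rho$ occurs in $\End\rho$. So there are at most $(\dim\rho)^2$ such characters. Suppose now that $\rho\in Y$ is fixed by $N$. If it were a sum of two irreducible representations of dimension two, each would be fixed by at least eight characters, which is impossible. So $\rho$ is irreducible, and $\End\rho$ is the sum of the sixteen characters in $N$.

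It follows that the commutator of $\rho(\gamma_1)$ and $\rho(\gamma_2)$ is a scalar $\omega$ with $\omega^4=1$. If $\omega^2=1$, then $\rho(\gamma_1)^2$ and $\rho(\gamma_2)^2$ are scalars, and the image of $\rho$ spans an algebra of dimension at most four, contradicting irreducibility. Thus $\omega=\pm\sqrt{-1}$. The transposition $(12)$ exchanges the classes of $\gamma_1$ and $\gamma_2$ in the abelianization of $\pi$. It therefore replaces $\omega$ by $\omega^{-1}$, and does not fix $\rho$.\end{proof}

\begin{lemma}\label{finitefixed} The subgroup $2N\cong(\ZZ/2)^2$ has finitely many fixed points on $Y$.\end{lemma}
\begin{proof} By lemma \ref{geometry} we need only consider an irreducible fixed point $\rho$. Let $\eta_1,\eta_2$ generate $2N$, and choose $U_j$ with $U_j\rho U_j^{-1}=\eta_j\rho$. By Schur's lemma we can take $U_j^2=1$, and then $U_1U_2=\pm U_2U_1$.

If the $U_j$ commute, then $\pi$ permutes their four joint eigenlines transitively. So $\rho$ is induced from a character of $\pi'=\ker\eta_1\cap\ker\eta_2$. By Riemann--Hurwitz, $\pi'$ is the fundamental group of a sphere with six punctures. It is generated by six conjugates of the elements $\gamma_j^2$, on which the character takes values $\pm\sqrt{-1}$. This leaves finitely many choices.

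If the $U_j$ anticommute, they generate a matrix algebra $\End(\CC^2)$. As $\pi$ is free, there is a homomorphism $\rho_0$ from $\pi$ to the dihedral group $\langle U_1,U_2\rangle$ which induces the same conjugation action on this algebra as $\rho$. Then $\rho=\rho_0\otimes\rho_1$, with $\rho_1$ irreducible of dimension two. The eigenvalues of the $\rho_1(\gamma_j)$ are eighth roots of unity. An irreducible two-dimensional representation of $\pi$ is determined by the traces and determinants of $\gamma_1,\gamma_2,\gamma_3$, so again there are finitely many choices.\end{proof}

\begin{proposition}\label{nocenter} Let $\Delta\sim_\QQ-cK_Y$ be effective, with $c<1$ and $(Y,\Delta)$ lc. Then no minimal lc center of $(Y,\Delta)$ is $G$-invariant.\end{proposition}
\begin{proof} Suppose $Z$ is such a center. It is not a point, by lemma \ref{nofixed}.

If $Z$ is a curve, then $Z\cong\bP^1$ by theorem \ref{centers}. The group $N\cong(\ZZ/4)^2$ does not embed in $\mathrm{PGL}(2)$, so one of its involutions acts trivially on $Z$. The three involutions of $N$ are conjugate in $G$. Hence $2N$ acts trivially on $Z$, contrary to lemma \ref{finitefixed}.

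If $Z$ is a surface, then its class is $N$-invariant, so its twelve entries are all equal to some integer $a\geq 1$. Membership in $\Lambda$ means that $18a\equiv 0\bmod 4$, so $a\geq 2$. Then the effective divisor $\Delta-Z$ has class $(c-a/2)\kappa$, a negative multiple of an ample class. This is absurd.\end{proof}

\subsection{The weak estimate}

\begin{proposition}\label{weak} For every $G$-invariant distribution $\mu$ of degree $m$ and every valuation $u$, we have $\sum_\lambda\mu(\lambda)s(\lambda,u)\leq mA(u)$.\end{proposition}
\begin{proof} Choosing a basis $(\sigma_{\lambda,i})$ of each $R_\lambda$ gives a \emph{$\mu$-divisor}
$$D=\frac1m\sum_\lambda\frac{\mu(\lambda)}{\dim R_\lambda}\sum_i\dv(\sigma_{\lambda,i})\sim_\QQ-K_Y.$$
The same formula on $\tY$ gives the pullback of $D$. So we must show that $(Y,D)$ is lc for every $\mu$-divisor. These divisors form a family of finite type, so their log canonical thresholds have a minimum $c$. Assume $c<1$.

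Among the lc centers of all the pairs $(Y,cD)$, choose one of smallest dimension, say $Z$, and let $u$ be a corresponding lc place. Let $\gamma\in G$. As $G$ permutes the $\mu$-divisors, $\gamma u$ is also an lc place of such a pair. Choose in each $R_\lambda$ a basis compatible with both $u$ and $\gamma u$. The resulting $\mu$-divisor $D$ maximizes both $u(D)$ and $(\gamma u)(D)$, so both valuations are lc places of the lc pair $(Y,cD)$. By theorem \ref{centers}, $Z\cap\gamma Z$ contains an lc center of this pair. Hence $Z=\gamma Z$ for every $\gamma$, contradicting proposition \ref{nocenter}.\end{proof}

\subsection{Rigid divisors}

Call an effective divisor $D$ \emph{rigid} if $h^0(\cO(D))=1$. A connected linear algebraic group acting on a normal projective variety preserves linear equivalence classes, so it preserves each component of a rigid divisor. Therefore:
\begin{equation}\label{eigen}\text{\emph{a rational function with all zeros and poles on rigid divisors is an eigenfunction}}\end{equation}
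for any such group. On $Y$ we have the sixteen rigid divisors $D_{abc}\in|\cD_{abc}|$, where $a+b+c\equiv 0\bmod 4$.

\begin{lemma}\label{units} The classes of the $D_{abc}$ span $\Lambda_\QQ$. The field $\CC(Y)$ is generated by two triples of functions with all zeros and poles on the $D_{abc}$, such that each triple is linearly independent and has sum $-1$.\end{lemma}
\begin{proof} If $f_1(a)+f_2(b)+f_3(c)=0$ whenever $a+b+c=0$ in $\ZZ/4$, then the $f_j$ are constant, by Fourier expansion. So the sixteen classes span a space of dimension $12-2=\mathrm{rk}\,\Lambda$.

Off $D_{000}$ the bundle $E$ is trivial, and the equation of $D_{abc}$ is the unique invariant of the three flags with weights $(\omega_a,\omega_b,\omega_c)$, where $\omega_0=0$. Off the divisors with $c=0$, the first two flags are transverse, and we take them to be the standard flag and its opposite. The twelve remaining equations are then the Pl\"ucker coordinates $p_I$ of the third flag, where $I$ is a cyclic interval of length $1$, $2$ or $3$ in $\{1,2,3,4\}$.

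Suppose none of these vanishes. Using the diagonal torus, we can assume that the line of the third flag is spanned by $\mathbf{1}=(1,1,1,1)$. Let $(y_1:\cdots:y_4)$ be the equation of its hyperplane. Let its plane be spanned by $\mathbf{1}$ and $z$, and put $x_i=z_{i+1}-z_i$, with indices read cyclically. Then $\sum y_i=\sum x_i=0$, and no $x_i$ or $y_i$ is zero. The two points $x,y$ of the plane $\{\sum=0\}\subset\bP^3$ determine the flag, and each of them ranges over a dense subset of that plane. The triples $(x_i/x_4)_{i\leq 3}$ and $(y_i/y_4)_{i\leq 3}$ have the required properties.\end{proof}

\begin{proposition}\label{ystable} The threefold $Y$ is K-stable.\end{proposition}
\begin{proof} Let $u$ be a nontrivial $G$-invariant valuation. Suppose $u(D)>A(u)$ for some effective $D\sim_\QQ-K_Y$. Averaging over $G$, we can take $D$ invariant. Its log canonical threshold $c$ is less than one, and by theorem \ref{centers} the pair $(Y,cD)$ has a unique minimal lc center. This center is invariant, contradicting proposition \ref{nocenter}. Thus $A(u)\geq\sup_Du(D)>S(u)$, and $Y$ is K-polystable by theorem \ref{kfacts}(ii).

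By (\ref{eigen}), the group $\Aut^0(Y)$ scales each of the six functions of lemma \ref{units}. The two linear relations force the scalars to be $1$. So $\Aut^0(Y)$ is trivial.\end{proof}

\subsection{Conclusion of proof of theorem \ref{estimate}}

Let $\delta>1$ be given by theorem \ref{kfacts}(i) for $Y$. Choose $\theta\in(0,1)$ with $(1+\theta)^4<\delta(1-\theta)^3$, and put $m_+=\lceil(1+\theta)m\rceil$ and $m_-=\lfloor(1-\theta)m\rfloor$. The effective classes form a finitely generated monoid which generates $\Lambda$. This monoid contains all lattice points in some translate of the effective cone, and $\kappa$ lies in the interior of that cone. So there is a $G$-invariant open cone $\Omega\ni\kappa$ such that, for large $m$ and $\lambda\in\Omega\cap\Lambda$ of level $8m$, both $m_+\kappa-\lambda$ and $\lambda-m_-\kappa$ are effective.

Multiplication by nonzero sections gives injections $R_{m_-\kappa}\to R_\lambda\to R_{m_+\kappa}$, which do not decrease $u$. The first gives (i). Completing the image of a basis under the second gives
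$$s(\lambda,u)\leq\frac{\dim R_{m_+\kappa}}{\dim R_{m_-\kappa}}\cdot\frac{m_+A(u)}{\delta}\leq(1-\epsilon_0)\,mA(u)$$
for large $m$ and a small $\epsilon_0>0$ independent of $m,\lambda,u$. This bounds the part of the sum in (ii) with $\lambda\in\Omega$. The restriction of $\mu$ to the complement of $\Omega$ is $G$-invariant, so by proposition \ref{weak} it contributes at most $(1-\mu(\Omega))mA(u)$. Adding the two bounds proves (ii).\qed

\section{Degeneration of the moduli space}\label{degeneration}

\subsection{Bundles on a twisted curve}

We need a degeneration on which the four-torsion of the Jacobian acts, so we use a twisted curve in the sense of \cite{av}. Bundles on such curves are used for related purposes in \cite{mt} and \cite{solis}.

Let $\cC\to\Spec\CC[[t]]$ be a twisted curve with smooth generic fiber $C$, whose special fiber $\cC_0$ has rational components, dual graph $\Gamma$, and stabilizer $\mu_4$ at each node. Choose a line bundle on $\cC_0$ on which each stabilizer acts through its character of order two. Its degrees on the components can be any elements of $\frac12+\ZZ$, and we choose them with sum $d$. It extends to a line bundle $\cL$ on $\cC$, whose generic fiber we call $L$.

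Let $\cB$ be the stack of rank four bundles on the fibers of $\cC$, with determinant identified with $\cL$, such that the stabilizer of each node acts by the regular representation. It is smooth over $\CC[[t]]$. Its generic fiber is the stack of all rank four bundles on $C$ with determinant $L$.

On a component of $\cC_0$, such a bundle is a parabolic bundle on $\bP^1$ with three full flags \cite{boden}. After tensoring with a fixed line bundle on the component, it is a point of $\cY$. To glue at a node is to identify the four eigenlines on the two branches, compatibly with determinants. So the special fiber $\cB_0$ is a torsor over $\cY^n$ under a product of three-dimensional tori, one for each edge of $\Gamma$.

The eigenlines at a marked point are the successive quotients of the flag, and have labels $e_{a+1}-e_a$. The stabilizer acts on the two branches of a node by inverse characters, so gluing reverses their cyclic order. Hence for each edge $f$ there is a $c_f\in\ZZ/4$ such that the line with label $e_{a+1}-e_a$ is glued to the line with label $e_{c_f-a}-e_{c_f-a-1}$. Call an element of $\Pic(\cY)^n$ \emph{matched} if the labels $\lambda,\lambda'$ at the two ends of each edge $f$ satisfy
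$$\lambda'=\tau^{c_f}\lambda^*.$$
The line bundles associated to the characters of the gluing torus are then exactly the matched elements of level zero. Let $\Xi$ be the lattice of those which lie in $\Lambda^n$; it has rank $9g-9$. The canonical bundle of $\cB_0$ is pulled back from $\cY^n$, and classes outside $\Lambda$ have no sections. Therefore
\begin{equation}\label{factorization}A_m:=H^0(\cB_0,K_{\cB_0}^{-m})=\bigoplus_{\chi\in\Xi}R_{m\kappa+\chi_1}\otimes\cdots\otimes R_{m\kappa+\chi_n}.\end{equation}
The algebra $A_\bullet=\bigoplus A_m$ is a ring of invariants of a diagonalizable group acting on $R^{\otimes n}$. So it is a finitely generated normal domain. We define $X=\Proj A_\bullet$, and let $T$ be the torus with character lattice $\Xi$.

\subsection{The special fiber}

Let $X^\circ\to(Y^s)^n$ be the $T$-torsor given by the line bundles $\chi\in\Xi$. It is the coarse space of the part of $\cB_0$ over the stable loci. By lemma \ref{geometry} we have $A_m=H^0(X^\circ,-mK_{X^\circ})$.

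\begin{lemma}\label{big} $X^\circ$ is an open subset of $X$ with complement of codimension at least two. In particular, $-K_X$ is $\QQ$-Cartier and ample, and $H^0(X,-mK_X)=A_m$.\end{lemma}
\begin{proof} Cover $(Y^s)^n$ by affine open sets $\{\sigma\neq 0\}\subset Y^n$, with $\sigma\in R_{m\kappa}^{\otimes n}$. By (\ref{factorization}), the open set $\{\sigma\neq 0\}\subset X$ is the restriction of $X^\circ$ to this affine set. So $X^\circ$ is open in $X$. If its complement contained a prime divisor $P$, then for large divisible $m$ we would have
$$A_m=H^0(X,\cO(m))\subsetneq H^0(X,\cO(m)(P))\subseteq H^0(X^\circ,\cO(m))=A_m.\qedhere$$\end{proof}

\subsection{The family}

Let $\cA_m$ be the module of sections of the $m$-th power of the relative anticanonical bundle of $\cB$, and put $\cX=\Proj\bigoplus\cA_m$.

\begin{proposition}\label{family} The scheme $\cX$ is flat and projective over $\CC[[t]]$, normal and $\QQ$-Gorenstein. Its generic fiber is $M=\SU_C(4,L)$ and its special fiber is $X$.\end{proposition}
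\begin{proof} As $\cB$ is smooth and $\cB_0$ is irreducible, a nonzero section on the generic fiber has finite order along $\cB_0$. Thus $\cA_m$ is torsion-free and $t$-adically separated, with $\cA_m[t^{-1}]=H^0(M,-mK_M)$, and $\cA_m/t\cA_m$ injects into $A_m$. In particular $\cA_m$ is free of finite rank. Put $c=\sum_fc_f$. By (\ref{verlinde}), (\ref{factorization}), factorization and (\ref{current}),
\begin{equation}\label{ranks}V_g(8m\,e_d)=\mathrm{rk}\,\cA_m\leq\dim A_m=V_g(8m\,e_c).\end{equation}
Raise the degree of $\cL$ on one component by $0,1,2,3$. Each step can be undone by one more Hecke transformation at a fixed marked point of that component, so both $d$ and $c$ run through $\ZZ/4$. The two sides of (\ref{ranks}) thus have the same sum over these four cases, and equality holds in each.

Hence $\cA_m/t\cA_m=A_m$, and $\bigoplus\cA_m$ is finitely generated by Nakayama's lemma. Both fibers of $\cX$ are normal, so $\cX$ is normal. For divisible $m$, the divisor $-mK_\cX$ agrees with $\cO(m)$ on the generic fiber. It does so everywhere, since $X$ is a principal prime divisor.\end{proof}

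Let $J$ be the finite group of four-torsion line bundles on $\cC$. It acts on $\cB$ by tensor product, hence on $\cX$.

\begin{lemma}\label{jaction} The action of $J$ on $X$ normalizes $T$, and $\Xi_\QQ^J=0$.\end{lemma}
\begin{proof} Tensoring by $\eta\in J$ permutes the eigenlines at each node cyclically, according to the character of $\eta$ there. So it permutes the summands of (\ref{factorization}) by rotating labels, and normalizes $T$.

Take an oriented simple cycle in $\Gamma$. On each component in the cycle, take the four-torsion line bundle whose characters at the three marked points are $1$ on the incoming edge, $-1$ on the outgoing edge, and $0$ on the third. Take the trivial bundle on the other components. These glue to a line bundle on $\cC_0$, which is four-torsion for a suitable choice of gluing scalars. It lifts to an element of $J$, because $\mu_4$-torsors lift. This element rotates the labels along the cycle by one step. Every edge lies on such a cycle, so each label of a $J$-invariant $\chi$ has four equal entries. As the level is zero, $\chi=0$.\end{proof}

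\section{Proof of theorem \ref{limit}}\label{prooflimit}

\subsection{The distribution at a vertex}

For $\chi\in\Xi$, let $p(\chi)$ be the dimension of the $\chi$-summand of (\ref{factorization}), divided by $\dim A_m$. For a vertex $j$, let $\mu_j$ be the image of the probability measure $p$ under $\chi\mapsto m\kappa+\chi_j$. It is a distribution of degree $m$.

\begin{lemma}\label{marginal} Each $\mu_j$ is $G$-invariant. There is an $\epsilon\in(0,1)\cap\QQ$ such that, for all large $m$, all $j$, and all valuations $u$ on $Y$,
$$\sum_\lambda\mu_j(\lambda)s(\lambda,u)\leq(1-\epsilon)\,mA(u).$$\end{lemma}
\begin{proof} Removing $j$ from $\Gamma$ leaves a connected graph of genus $g-2$. Factorization and (\ref{current}) give
$$\mu_j(\lambda)\cdot\dim A_m=V_0(\lambda^1,\lambda^2,\lambda^3)\,V_{g-2}(\lambda^{1*},\lambda^{2*},\lambda^{3*},8m\,e_c).$$
Both factors are symmetric in the three labels. By (\ref{current}), both are unchanged by rotations with sum zero.

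The number of $\chi\in\Xi$ with $m\kappa+\chi_i\in\Omega$ for all $i$ is at least a positive constant times $m^{9g-9}$. By theorem \ref{estimate}(i), each of them contributes at least $\epsilon_0^nm^{6g-6}$ to $\dim A_m=O(m^{15g-15})$. So $\mu_j(\Omega)$ is bounded away from zero, and theorem \ref{estimate}(ii) applies.\end{proof}

\subsection{Valuations on the product}

A basis adapted to a valuation on a product need not consist of decomposable tensors. The next lemma replaces it by a family of bases on the last factor.

\begin{lemma}\label{lattice} Let $B$ be a smooth projective variety, $u$ a valuation on $B\times\tY$, and $u'$ its restriction to $F=\CC(B)$, with valuation ring $\cO_{u'}$. Let $\cL'$ be a line bundle on $B$ with $H^0(\cL')\neq 0$, and let $h=\dim R_\lambda>0$. Then $\cO_{u'}\otimes R_\lambda$ has an $\cO_{u'}$-basis $b_1,\dots,b_h$ such that
$$s(\cL'\boxtimes\lambda,u)\leq s(\cL',u')+\frac1h\sum_{i=1}^hu(b_i).$$\end{lemma}
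\begin{proof} Note that $u'$ is again trivial or divisorial (\cite{bhj}, lemma 4.1). Put $W=H^0(\cL')$, and fix a basis $r_1,\dots,r_h$ of $R_\lambda$. Choose a basis of $W\otimes R_\lambda$ compatible with $u$ and with the subspaces $W\otimes\langle r_1,\dots,r_l\rangle$. Its members in the $l$-th step have the form $\sigma=\sum_{i\leq l}w_ir_i$, and their coefficients $w_l$ form a basis of $W$. We have $u(\sigma)=u'(w_l)+u(\sigma/w_l)$. Let $x_l\in F\otimes R_\lambda$ be one of the elements $\sigma/w_l$ on which $u$ is largest. Then
$$s(\cL'\boxtimes\lambda,u)\leq s(\cL',u')+\frac1h\sum_lu(x_l).$$

Write $x_l=\sum a_{li}r_i$ and $q_l=u(x_l)$. The matrix $(a_{li})$ has determinant one, and we apply Gaussian elimination to it. Choose a pivot $a_{li}$ for which $u'(a_{li})-q_l$ is smallest. Then $b_l=x_l/a_{li}$ has coefficients in $\cO_{u'}$, its $r_i$-coefficient is $1$, and $u(b_l)\geq q_l-u'(a_{li})$. For $k\neq l$, replace $x_k$ by $x_k-a_{ki}b_l$. This removes its $r_i$-term, and preserves the inequality $u(x_k)\geq q_k$ by the choice of pivot. Repeat with the remaining rows and columns, keeping the same numbers $q_k$.

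The resulting $b_l$ are unitriangular up to reordering, so they form an $\cO_{u'}$-basis. The product of the pivots is $\pm1$, so $\sum u(b_l)\geq\sum q_l$.\end{proof}

\begin{proposition}\label{product} For all large $m$ and every valuation $u$ on $\tY^n$,
$$\sum_{\chi}p(\chi)\,s\big((m\kappa+\chi_1)\boxtimes\cdots\boxtimes(m\kappa+\chi_n),u\big)\leq(1-\epsilon)\,mA(u),$$
where the sum is over the $\chi$ with $p(\chi)>0$.\end{proposition}
\begin{proof} Let $u_j$ be the restriction of $u$ to the product $\tY^j$ of the first $j$ factors. Let $\Sigma_j$ be the sum in the statement, formed with $u_j$ and the first $j$ line bundles. We have $\Sigma_0=A(u_0)=0$, so it suffices to prove
\begin{equation}\label{step}\Sigma_j-\Sigma_{j-1}\leq(1-\epsilon)\,m\,(A(u_j)-A(u_{j-1})).\end{equation}

For each $\chi$, lemma \ref{lattice} gives a basis $(b_{\chi,i})$ of $\cO_{u_{j-1}}\otimes R_{m\kappa+\chi_j}$. Choose a smooth variety $B$, with a birational morphism to $\tY^{j-1}$, on which $u_{j-1}=a\cdot\ord_E$ for a smooth prime divisor $E$. If $u_{j-1}$ is trivial, take $a=0$ and $E$ empty. After shrinking $B$ around the center of $u_{j-1}$, each $(b_{\chi,i})_i$ is regular and is a basis at every point of $B$. On $B\times\tY$, put
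$$D=\frac1m\sum_\chi\frac{p(\chi)}{\dim R_{m\kappa+\chi_j}}\sum_i\dv(b_{\chi,i}).$$
Then $\Sigma_j-\Sigma_{j-1}\leq m\,u_j(D)$.

By lemma \ref{marginal}, the restriction of $D/(1-\epsilon)$ to each closed fiber of $B\times\tY\to B$ is lc. We apply inversion of adjunction \cite{kawakita} repeatedly, along local coordinates on $B$ which include an equation of $E$. This shows that the pair $(B\times\tY,\ E\times\tY+D/(1-\epsilon))$ is lc. Therefore
$$\frac{u_j(D)}{1-\epsilon}\leq A_{B\times\tY}(u_j)-a.$$
The center of $u_j$ dominates that of $u_{j-1}$, so $A(u_j)-A_{B\times\tY}(u_j)$ and $A(u_{j-1})-a$ both equal $u_{j-1}(K_{B/\tY^{j-1}})$. The right-hand side is thus $A(u_j)-A(u_{j-1})$, which proves (\ref{step}).\end{proof}

\subsection{K-polystability of $X$}

Let $v$ be a nontrivial $T$-invariant valuation on $X$, and $u$ its restriction to $\CC(X)^T=\CC(Y^n)$. A nonzero $\sigma\in R_{l\kappa}^{\otimes n}$ is a section of both $-lK_{Y^n}$ and $-lK_X$. We claim that
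\begin{equation}\label{discrepancy}A_X(v)-\frac{v(\sigma)}{l}=A(u)-\frac{u(\sigma)}{l}.\end{equation}
Trivialize the torsor $X^\circ$ generically, with coordinates $z_i$ on $T$. The two sides of (\ref{discrepancy}) are the log discrepancies with respect to the rational pluricanonical forms $\sigma^{-1}\wedge(\bigwedge dz_i/z_i)^l$ and $\sigma^{-1}$. They can therefore be computed on any birational models. By invariance,
$$v\Big(\sum f_\chi z^\chi\Big)=\min\big(u(f_\chi)+\xi(\chi)\big)$$
for some $\xi\in\Hom(\Xi,\QQ)$. Write $u=a\cdot\ord_E$ on a smooth model $B$ as before, and let $\overline{T}$ be a smooth toric compactification of $T$. Then $v$ is a monomial valuation along $E\times\overline{T}+B\times\partial\overline{T}$, so it is an lc place of this divisor. Since $\bigwedge dz_i/z_i$ has divisor $-\partial\overline{T}$, equation (\ref{discrepancy}) follows.

Take $m$ large and divisible, and choose a basis of $A_m$ which consists of $T$-eigenvectors and is compatible with $v$. Each $\mu_j$ has mean $m\kappa$, so the weights of this basis add up to zero. The product $\sigma$ of its members therefore lies in $R_{l\kappa}^{\otimes n}$, where $l=m\dim A_m$. By (\ref{discrepancy}) and proposition \ref{product},
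\begin{equation}\label{beta}A_X(v)-\frac{s(-mK_X,v)}{m}\geq\epsilon A(u)\geq 0.\end{equation}
As $s(-mK_X,v)>0$, we get $A_X(v)>0$. Applying this to the divisors on a $T$-equivariant log resolution shows that $X$ is klt.

Now suppose that $v$ is also $J$-invariant. If $u$ were trivial, the value of $v$ on a $T$-eigenfunction would depend only on its weight. Then $\xi$ would be $J$-invariant, hence zero by lemma \ref{jaction}, and $v$ would be trivial. So $A(u)>0$, and letting $m\to\infty$ in (\ref{beta}) gives $A_X(v)>S(v)$. The group generated by $T$ and $J$ is reductive, so $X$ is K-polystable by theorem \ref{kfacts}(ii).

\subsection{Automorphisms of $X$}

Let $D$ be the divisor on $X$ obtained by pulling back some $D_{abc}$ from the $j$-th factor to $X^\circ$ and taking the closure. By lemma \ref{big},
$$H^0(X,\cO(D))=\bigoplus_{\chi\in\Xi}\Big(R_{\cD_{abc}+\chi_j}\otimes\bigotimes_{i\neq j}R_{\chi_i}\Big).$$
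An effective class of level zero is zero, so a nonzero summand has $\chi_i=0$ for $i\neq j$. As $\Gamma$ has no loops, this forces $\chi=0$. Thus $D$ is rigid.

By (\ref{eigen}) and the linear relations of lemma \ref{units}, the group $\Aut^0(X)$ acts trivially on $\CC(Y^n)$. The classes of the $D_{abc}$ span $\Lambda_\QQ$. So there are $9g-9$ eigenfunctions of $T$, with independent weights, whose zeros and poles lie on the divisors $D$. By (\ref{eigen}), $\Aut^0(X)$ scales each of them. Together with $\CC(Y^n)$ they generate a subfield of $\CC(X)$ of finite index, so $\dim\Aut^0(X)\leq 9g-9$. Hence $\Aut^0(X)=T$. With lemma \ref{big} and proposition \ref{family}, this proves theorem \ref{limit}.\qed

\section{Proof of theorem \ref{main}}\label{proofmain}

K-polystability is not an open condition, so we first remove the automorphisms of $X$ by passing to a quotient. Replace $J$ by its image in $\Aut(\cX)$, and let $M$ now denote the geometric generic fiber of $\cX$.

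The group $J$ acts freely in codimension one on $M$. Indeed, a stable bundle fixed by a nontrivial four-torsion line bundle is the direct image of a rank two bundle on an \'etale double cover. Such bundles form a locus of dimension at most $7(g-1)$, whereas $\dim M=15(g-1)$. In the smooth locus of $\cX\to\Spec\CC[[t]]$, the fixed locus of an element of $J$ is smooth over the base. So $J$ also acts freely in codimension one on $X$. Hence $\cX/J$ is a $\QQ$-Gorenstein family of klt Fano varieties, with geometric fibers $M/J$ and $X/J$.

By theorems \ref{limit} and \ref{kfacts}(iii), $X/J$ is K-polystable. A vector field on $X/J$ lifts to a $J$-invariant vector field on $X$, that is, to a $J$-invariant element of the Lie algebra of $T$. It is zero by lemma \ref{jaction}. So $X/J$ is K-stable. By theorem \ref{kfacts}(iv) the same is true of $M/J$, and by theorem \ref{kfacts}(iii) the variety $M$ is K-polystable.

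It is well known that $M$ has no nonzero vector fields; we recall Hitchin's argument \cite{hitchin}. A vector field is a function of weight one on the cotangent bundle of the stable locus. It extends to the moduli space of trace-free Higgs bundles, since the complement has codimension at least two (\cite{faltings}, theorem II.6). It then descends to the Hitchin base, whose coordinates have weights $2,3,4$, and so it vanishes. Thus $M$ is K-stable.

Finally, the spaces $\SU_C(4,L)$ with $\deg L=d$ form a $\QQ$-Gorenstein family over the irreducible stack of pairs $(C,L)$. We have found one K-stable geometric fiber, so the K-stable locus is open and dense. Up to isomorphism, $\SU_C(4,L)$ depends only on $C$ and on $d$ modulo $4$. Intersecting the four resulting dense open subsets of $\mathcal{M}_g$ proves the theorem.\qed

\begin{thebibliography}{99}
\bibitem{av} D. Abramovich, A. Vistoli, \emph{Compactifying the space of stable maps,} J. Amer. Math. Soc. \textbf{15} (2002), 27--75.
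\bibitem{beauville-laszlo} A. Beauville, Y. Laszlo, \emph{Conformal blocks and generalized theta functions,} Comm. Math. Phys. \textbf{164} (1994), 385--419.
\bibitem{bchm} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type,} J. Amer. Math. Soc. \textbf{23} (2010), 405--468.
\bibitem{bj} H. Blum, M. Jonsson, \emph{Thresholds, valuations, and K-stability,} Adv. Math. \textbf{365} (2020), 107062.
\bibitem{bl} H. Blum, Y. Liu, \emph{Openness of uniform K-stability in families of $\QQ$-Fano varieties,} Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 1--41.
\bibitem{boden} H. Boden, \emph{Representations of orbifold groups and parabolic bundles,} Comment. Math. Helv. \textbf{66} (1991), 389--447.
\bibitem{bhj} S. Boucksom, T. Hisamoto, M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs,} Ann. Inst. Fourier \textbf{67} (2017), 743--841.
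\bibitem{cr} I. Cheltsov, J. Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves,} arXiv:2612.49442.
\bibitem{dn} J.-M. Drezet, M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques,} Invent. Math. \textbf{97} (1989), 53--94.
\bibitem{faltings} G. Faltings, \emph{Stable $G$-bundles and projective connections,} J. Algebraic Geom. \textbf{2} (1993), 507--568.
\bibitem{fuchs} J. Fuchs, \emph{Simple WZW currents,} Comm. Math. Phys. \textbf{136} (1991), 345--356.
\bibitem{fujino} O. Fujino, \emph{Fundamental theorems for the log minimal model program,} Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.
\bibitem{hitchin} N. Hitchin, \emph{Stable bundles and integrable systems,} Duke Math. J. \textbf{54} (1987), 91--114.
\bibitem{kawakita} M. Kawakita, \emph{Inversion of adjunction on log canonicity,} Invent. Math. \textbf{167} (2007), 129--133.
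\bibitem{kawamata} Y. Kawamata, \emph{Subadjunction of log canonical divisors, II,} Amer. J. Math. \textbf{120} (1998), 893--899.
\bibitem{keller} J. Keller, \emph{The birational geometry of K-moduli spaces,} Ph.D. thesis, University of California, San Diego (2024).
\bibitem{laszlo-sorger} Y. Laszlo, C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections,} Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{30} (1997), 499--525.
\bibitem{lxz} Y. Liu, C. Xu, Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability,} Ann. of Math. \textbf{196} (2022), 507--566.
\bibitem{lz} Y. Liu, Z. Zhu, \emph{Equivariant K-stability under finite group action,} Internat. J. Math. \textbf{33} (2022), 2250007.
\bibitem{manon} C. Manon, \emph{The algebra of conformal blocks,} J. Eur. Math. Soc. \textbf{20} (2018), 2685--2715.
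\bibitem{mt} J. Martens, M. Thaddeus, \emph{Compactifications of reductive groups as moduli stacks of bundles,} Compos. Math. \textbf{152} (2016), 62--98.
\bibitem{ms} V. B. Mehta, C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures,} Math. Ann. \textbf{248} (1980), 205--239.
\bibitem{pauly} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes,} Duke Math. J. \textbf{84} (1996), 217--235.
\bibitem{solis} P. Solis, \emph{A complete degeneration of the moduli of $G$-bundles on a curve,} arXiv:1311.6847.
\bibitem{tuy} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries,} Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.
\bibitem{ww} J. Wang, X. Wen, \emph{Stability of representation cohomology sheaves on moduli spaces of bundles,} arXiv:2610.01481.
\bibitem{xu} C. Xu, \emph{K-stability of Fano varieties,} New Mathematical Monographs, vol. 50, Cambridge University Press, 2025.
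\bibitem{xz} C. Xu, Z. Zhuang, \emph{Open problems in K-stability of Fano varieties,} arXiv:2601.15576.
\bibitem{zprod} Z. Zhuang, \emph{Product theorem for K-stability,} Adv. Math. \textbf{371} (2020), 107250.
\bibitem{zequiv} Z. Zhuang, \emph{Equivariant K-stability and optimal destabilization,} Invent. Math. \textbf{226} (2021), 195--223.
\end{thebibliography}
\end{document}
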